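\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\Rbb}{{\mathbb R}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}

\title{A short proof of the generalized Mukai conjecture\\
for horospherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of B.~Pasquier's bound on the pseudo-index of
$\Qbb$-factorial horospherical Fano varieties, together with its
equality case, that uses neither a classification nor the minimal
model program.
\end{abstract}

A complex normal projective variety $X$ of dimension $d\geq 1$ is
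called {\it Fano} in this note if some positive multiple of $-K_X$ is
an ample Cartier divisor. We write $\rho_X$ for its Picard number and
$\iota_X$ for its {\it pseudo-index}, that is, the least degree
$-K_X\cdot C$ of a rational curve $C\subset X$. We give a new proof of
the following theorem.

\begin{teo}\label{main}
Every $\Qbb$-factorial horospherical Fano variety $X$ of dimension $d$
satisfies
$$(\iota_X-1)\rho_X\leq d,$$
with equality exactly when $X\simeq(\Pbb^{\iota_X-1})^{\rho_X}$.
\end{teo}

For smooth Fano varieties, this statement was conjectured in
\cite{BCDD}, and a proof by Gromov--Witten theory was recently announced
\cite{OA}. When $K_X$ is Cartier, Theorem~\ref{main} is due to
B.~Pasquier \cite{Pa10}, following C.~Casagrande's work on toric
varieties \cite{Ca06}. His proof uses the classification of Fano
embeddings, M.~Brion's intersection formulas and an analysis of Dynkin
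diagrams. Its equality case also needs a smoothness criterion and the
classification of smooth horospherical varieties of Picard number one.
G.~Gagliardi, J.~Hofscheier and H.~Pearson \cite{GH17,GHP} extended the
theorem to spherical varieties, with $K_X$ not necessarily Cartier.
They rely on the characterization of toric varieties by complexity
\cite{BMSZ}, hence on the minimal model program, and on the toric case
\cite{Fu19}.

The proof below needs none of these tools. Its main point is that a
single lemma on Hilbert polynomials (Lemma~\ref{hilbert}) can be used
twice: on a flag variety for the inequality, and on $X$ itself for the
equality case. This lemma is the argument of S.~Kobayashi and
T.~Ochiai \cite{KO73} carried out in several variables. For flag
varieties, the linear factors of the Hilbert polynomial that it
produces were obtained combinatorially by A.~Caviedes Castro,
M.~Pabiniak and S.~Sabatini \cite{CPS}, and a much more general
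characterization of products of projective spaces is given in
\cite{EFG}. We keep Casagrande's idea of averaging over the vertices of
a polytope, and of comparing adjacent vertices in the equality case. As
in \cite{GHP}, we view the points of the polytope as effective
anticanonical divisors.

\bigskip

We begin with notation and the basic facts on divisors of horospherical
varieties.

Let $G$ be a connected reductive group, $B=TU$ and $B^-=TU^-$ two
opposite Borel subgroups, and $S$ the set of simple roots. A normal
$G$-variety $X$ is {\it horospherical} if it has an open orbit
$Gx_0\simeq G/H$ with $H\supset U^-$. The orbit $Bx_0$ is then open.
The normalizer $P$ of $H$ is a parabolic subgroup containing $B^-$, and
we let $I\subset S$ be the set of simple roots of its Levi subgroup.
The group $P/H$ is a torus, of dimension $n$ say, so that
$$d=n+\dim G/P.$$
The weights of the $B$-eigenvectors in $\Cbb(X)$ form a lattice $M$ of
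rank $n$. For each $m\in M$ there is a unique eigenvector $f_m$ of
weight $m$ with $f_m(x_0)=1$.

Let $\Delta$ be the finite set of $B$-stable prime divisors of $X$. It
consists of the $G$-stable ones and of the divisors $D_\alpha$,
$\alpha\in S\setminus I$, which are the closures of the inverse images
in $G/H$ of the Schubert divisors of $G/P$. Let $\kappa$ be the sum of
the positive roots outside the span of $I$. For projective $X$, the
following facts are standard; see \cite{Br89}, \cite[\S4]{Br97},
\cite{Pa08} and \cite[\S\S15, 17]{Ti11}.

\begin{enumerate}
\item[(A)] The map $m\mapsto\divi(f_m)$ gives an exact sequence
$$0\to M\to\Zbb^\Delta\to\Cl(X)\to 0.$$
The group $G$ acts trivially on $\Cl(X)$, and every effective divisor
is linearly equivalent to an effective $B$-stable one.

\item[(B)] The order of $f_m$ along $D_\alpha$ is
$\langle m,\check\alpha\rangle$. The anticanonical sheaf has a section
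$s$ which is a $B$-eigenvector of weight $\kappa$, and whose divisor is
$$A=\sum_{D\in\Delta}a_DD,$$
where $a_D=1$ if $D$ is $G$-stable, and
$a_{D_\alpha}=a_\alpha:=\langle\kappa,\check\alpha\rangle>0$.

\item[(C)] $X$ has rational singularities.
\end{enumerate}

These facts apply in particular to $G/P$, for which $n=0$. On $G/P$,
moreover, the Schubert divisors are base point free and the
anticanonical divisor is ample.

For the rest of the paper, $X$ is as in Theorem~\ref{main}. As $X$ is
$\Qbb$-factorial, the finitely generated group $\Cl(X)$ has rank
$\rho_X$, and (A) gives
\begin{equation}\label{count}
\sharp\Delta=n+\rho_X.
\end{equation}
Extend $m\mapsto\divi(f_m)$ to a linear map
$\divi:M_\Rbb\to\Rbb^\Delta$, and put
$$E_m:=A+\divi(m)=\sum_{D\in\Delta}c_D(m)D,\qquad
\Pi:=\{m\in M_\Rbb\mid E_m\geq 0\}.$$
The rational polyhedron $\Pi$ is bounded, because regular functions on
$X$ are constant. It contains $0$ in its interior, because
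$c_D(0)=a_D>0$. By (A), the divisors $E_m$ attached to its rational
points are exactly the effective $B$-stable $\Qbb$-divisors that are
$\Qbb$-linearly equivalent to $A$. The {\it length} of an edge $[v,w]$
of $\Pi$ is the number $\ell>0$ such that $w-v=\ell\chi$ with $\chi$
primitive in $M$.

\begin{prop}\label{polytope}
The polytope $\Pi$ has the following properties.
\begin{enumerate}
\item[(i)] Every edge has length at least $\iota_X$.
\item[(ii)] For every vertex $v$, each nonzero coefficient of $E_v$ is
at least $\iota_X$.
\item[(iii)] For every vertex $v$, the divisor $E_v$ has at least
$\rho_X$ components.
\end{enumerate}
\end{prop}

Part (ii) is known from \cite{Pa10} and \cite[Proposition 4.2]{GH17}.
We derive all three parts directly from the next observation.

\begin{lem}\label{sections}
Let $X^{U^-}$ be the set of points of $X$ fixed by $U^-$, with its
reduced structure.
\begin{enumerate}
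\item[(a)] If $L$ is a very ample $G$-linearized line bundle, the
sections spanned by the $B$-eigenvectors of $H^0(X,L)$ embed $X^{U^-}$
into a projective space.
\item[(b)] Let $z\in X^{U^-}$. Every ample $\Qbb$-divisor is
$\Qbb$-linearly equivalent to an effective $B$-stable one whose support
misses $z$. Moreover, $E_w$ misses $z$ for some vertex $w$ of $\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $V=H^0(X,L)$ and $\mathfrak u^-=\operatorname{Lie}U^-$. By highest
weight theory, $V=V^U\oplus\mathfrak u^-V$, and $V^U$ is the span of
the $B$-eigenvectors. For $z\in X^{U^-}$, the unipotent group $U^-$
acts trivially on the line $L_z$, so the evaluation map $V\to L_z$
kills $\mathfrak u^-V$. This proves (a).

In particular, some $B$-eigenvector does not vanish at $z$. Every ample
$\Qbb$-divisor has a multiple which is very ample and $G$-linearizable
\cite[Proposition 2.4]{KKLV}, so the first claim of (b) follows.
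Applied to $A$, it gives $m\in\Pi$ such that $E_m$ misses $z$. Write
$m$ as a convex combination of vertices, and take for $w$ any vertex
with positive coefficient.
\end{proof}

\begin{proof}[Proof of Proposition \ref{polytope}]
Choose $k>0$ such that $kA$ is a very ample Cartier divisor and $k\Pi$
has its vertices in $M$. Give $L=\mathcal O_X(-kK_X)$ its natural
$G$-linearization. Up to scalars, the $B$-eigenvectors of $H^0(X,L)$
are the sections
$$s_m=f_ms^k,\qquad m\in k\Pi\cap M.$$
The section $s_m$ has weight $m+k\kappa$ and divisor $kE_{m/k}$.

Since $T$ normalizes $U^-$, the variety $Z=\overline{Tx_0}$ lies in
$X^{U^-}$. By Lemma~\ref{sections}(a), the $s_m$ embed $Z$ into a
projective space, and the point $tx_0$ has homogeneous coordinates
$(m(t)^{-1})_m$. Let $\tau$ be a face of $\Pi$. Taking limits along a
one-parameter subgroup of $T$, we see that $Z$ contains, for every
$t\in T$, the point whose $m$-th coordinate is $m(t)^{-1}$ if
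$m\in k\tau$ and $0$ otherwise. In particular, each vertex $v$ gives a
point $z_v\in Z$ at which $s_{kv}$ is the only nonzero coordinate. This
point is fixed by $T$, hence by $B^-$.

\smallskip
(i) If $\tau$ is an edge of length $\ell$, then $k\tau\cap M$ consists
of $k\ell+1$ consecutive lattice points on a line. The points just
described are therefore dense in a rational normal curve $C$ of degree
$k\ell$. Thus $\ell=-K_X\cdot C\geq\iota_X$.

\smallskip
(ii) Assume that $c_D(v)>0$. Suppose first that $D=D_\alpha$, and let
$\mathrm{SL}_2\to G$ be the homomorphism attached to $\alpha$. As $B^-$
fixes $z_v$, the orbit map of $z_v$ induces an
$\mathrm{SL}_2$-equivariant morphism $\Pbb^1\to X$. The torus $T$ acts
on $L_{z_v}$ by the weight $k(v+\kappa)$ of $s_{kv}$. So the pull-back
of $L$ to $\Pbb^1$ has degree $k\langle v+\kappa,\check\alpha\rangle$,
which equals $kc_D(v)>0$ by (B). The image of $\Pbb^1$ is thus a
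rational curve of anticanonical degree at most $c_D(v)$.

Suppose now that $D$ is $G$-stable. By Borel's fixed point theorem, $D$
contains a $B^-$-fixed point, so $c_D$ vanishes at some vertex by
Lemma~\ref{sections}(b). Hence $v$ does not minimize the affine
function $c_D$ on $\Pi$, and there is an edge $[v,w]$ with
$c_D(w)<c_D(v)$. If $\ell$ is its length, then $c_D(v)-c_D(w)$ is a
positive integer multiple of $\ell$. Since $c_D(w)\geq 0$, we get
$c_D(v)\geq\ell\geq\iota_X$.

\smallskip
(iii) Let $F$ be an ample $\Qbb$-divisor, scaled so that $A-F$ is also
ample. Lemma~\ref{sections}(b) gives effective $B$-stable
$\Qbb$-divisors $F'\sim_\Qbb F$ and $F''\sim_\Qbb A-F$ that miss $z_v$.
Then $F'+F''=E_m$ for some $m\in\Pi$. Now $m$ is a convex combination
of vertices, and $E_w$ passes through $z_v$ for every vertex $w\neq v$.
So $m=v$, and $F'$ is a combination of components of $E_v$. Since ample
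classes span $\Cl(X)_\Qbb$, so do the components of $E_v$.
\end{proof}

The second ingredient involves no group action.

\begin{lem}\label{hilbert}
Let $Y$ be a normal projective variety with rational singularities,
$L_1,\dots,L_r$ base point free Cartier divisors on $Y$, and
$b_1,\dots,b_r$ positive integers. Assume that
$-K_Y\sim\sum_jb_jL_j$ is ample, and that $H^0(Y,\sum_jt_jL_j)=0$
whenever $t\in\Zbb^r$ has a negative coordinate. Then
$$\sum_{j=1}^r(b_j-1)\leq\dim Y,$$
and in case of equality $Y\simeq\prod_j\Pbb^{b_j-1}$.
\end{lem}

\begin{proof}
The Euler characteristic $p(t)=\chi(Y,\sum_jt_jL_j)$ is a polynomial of
total degree at most $\dim Y$. Kodaira vanishing holds on $Y$, because
$K_Y$ is Cartier and $Y$ has rational singularities: one has
$H^i(Y,K_Y+F)=0$ for $i>0$ and every ample Cartier divisor $F$
\cite[Theorem 2.70 and Corollary 5.24]{KM98}. If $t_j>-b_j$ for all
$j$, then $\sum_j(t_j+b_j)L_j$ is ample, being the sum of a small
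positive multiple of $-K_Y$ and a nef divisor. For such $t\in\Zbb^r$ we
therefore have
$$p(t)=\dim H^0\Big(Y,\sum_jt_jL_j\Big).$$
In particular $p(0)=1$. Also, for $0<i<b_j$, the polynomial $p$
vanishes at every integer point with $t_j=-i$ and all other coordinates
nonnegative. These points are Zariski dense in the hyperplane $t_j=-i$.
Hence $p$ is divisible by
$$q(t)=\prod_{j=1}^r\ \prod_{i=1}^{b_j-1}\frac{t_j+i}{i},$$
and the inequality follows by comparing degrees.

In case of equality we have $p=q$, since $p(0)=q(0)$. Thus
$\dim H^0(Y,L_j)=b_j$, and the $L_j$ define a morphism
$\varphi:Y\to W=\prod_j\Pbb^{b_j-1}$. It is finite because
$\varphi^*\mathcal O(b_1,\dots,b_r)$ is ample, and then surjective
because $\dim Y=\dim W$. Since $q(t)=\chi(W,\mathcal O(t_1,\dots,t_r))$,
the degree of $\varphi$ is the ratio of the leading coefficients of
$p(x,\dots,x)$ and $q(x,\dots,x)$, which is $1$. A finite birational
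morphism onto a normal variety is an isomorphism.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{main}]
The Schubert divisors of $G/P$ satisfy the hypotheses of
Lemma~\ref{hilbert}, with the $a_\alpha$ as coefficients. Indeed, by
(A), their classes are independent and every effective class is a
nonnegative combination of them. Hence
$\sum_{\alpha\in S\setminus I}(a_\alpha-1)\leq d-n$.

Consider the affine function $\sigma=\sum_{D\in\Delta}c_D$. By
Proposition~\ref{polytope}(ii) and (iii), we have
$\sigma\geq\iota_X\rho_X$ at every vertex of $\Pi$, hence on all of
$\Pi$. Evaluating at $0$ and using (\ref{count}), we obtain
\begin{equation}\label{chain}
\iota_X\rho_X\leq\sigma(0)
=\sharp\Delta+\sum_{\alpha\in S\setminus I}(a_\alpha-1)
\leq(n+\rho_X)+(d-n)=d+\rho_X,
\end{equation}
as required.
\end{proof}

Assume now that $(\iota_X-1)\rho_X=d$. By (\ref{chain}), the affine
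function $\sigma$ attains its minimum on $\Pi$ at the interior point
$0$, so it is constant and equal to $\iota_X\rho_X$.
Proposition~\ref{polytope}(ii) and (iii) then give:
\begin{enumerate}
\item[$(*)$] for every vertex $v$, the divisor $E_v$ has exactly
$\rho_X$ components, each with coefficient $\iota_X$.
\end{enumerate}
We show that these components satisfy the hypotheses of
Lemma~\ref{hilbert}.

\begin{proof}[Proof of the equality case in Theorem \ref{main}]
Fix a vertex $v_0$ of $\Pi$, and let $L_1,\dots,L_{\rho_X}$ be the
components of $E_{v_0}$.

\smallskip
Step 1: {\it for every vertex $w$, the components of $E_w$ are, in some
order, linearly equivalent to $L_1,\dots,L_{\rho_X}$.}

Any two vertices are joined by a chain of edges, so it is enough to
compare the two ends of an edge $[v,w]$. Write $w-v=\ell\chi$, where
$\ell$ is its length. At least $n-1$ of the functions $c_D$ vanish on
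this edge. By (\ref{count}), the distinct divisors $E_v$ and $E_w$ thus
involve at most $\rho_X+1$ elements of $\Delta$ in total. By $(*)$,
there are $D\neq D'$ in $\Delta$ such that
$$\iota_X(D'-D)=E_w-E_v=\ell\,\divi(f_\chi).$$
So $\iota_X/\ell$ is a positive integer, and it is at most $1$ by
Proposition~\ref{polytope}(i). Hence $D'-D=\divi(f_\chi)$. In other
words, $E_w$ is obtained from $E_v$ by replacing one component with a
linearly equivalent one.

\smallskip
Step 2: {\it each $L_j$ is Cartier and base point free.}

The intersection of the supports of all effective Weil divisors
linearly equivalent to $L_j$ is closed, and it is $G$-stable by (A). If
it were nonempty, it would contain a $B^-$-fixed point $z$. But by
Lemma~\ref{sections}(b), $E_w$ misses $z$ for some vertex $w$, and by
Step~1 one component of $E_w$ is linearly equivalent to $L_j$. So the
intersection is empty. This means that $\mathcal O_X(L_j)$ is generated
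near each point by a single global section.

\smallskip
Step 3: {\it conclusion.}

Every $D\in\Delta$ is a component of $E_w$ for some vertex $w$, since
$c_D(0)>0$. By Step~1, it is linearly equivalent to some $L_j$. It
follows from (A) that the $L_j$ generate $\Cl(X)$, and that every
effective class is a nonnegative combination of them. As $\Cl(X)$ has
rank $\rho_X$, it is free with basis $L_1,\dots,L_{\rho_X}$. Hence
$H^0(X,\sum_jt_jL_j)=0$ as soon as some $t_j$ is negative. Moreover,
the relation $-K_X\sim_\Qbb E_{v_0}=\iota_X\sum_jL_j$ now shows that
$\iota_X$ is an integer and that $-K_X\sim\iota_X\sum_jL_j$. In view of
(C), Lemma~\ref{hilbert} applies to $X$, with all $b_j$ equal to
$\iota_X$. Since $\sum_j(b_j-1)=d$, it gives
$X\simeq(\Pbb^{\iota_X-1})^{\rho_X}$.

Conversely, if $X\simeq(\Pbb^{\iota_X-1})^{\rho_X}$, then
$d=(\iota_X-1)\rho_X$ by comparing dimensions.
\end{proof}

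\end{document}
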